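\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Mp}{M_{\rm P}}
\def\d{{\rm d}}

\begin{document}

\title{\bf\boldmath Narrowing the CMB predictions of $\alpha$-attractor P-models\\[4pt]
by a quantum bound on the inflaton mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $\alpha$-attractor P-models with a minimum of the form $|\phi|^{2n}$, $n<1$, the oscillating inflaton has negative pressure. If that pressure lasts until the end of reheating, the predicted range of the spectral index $n_s$ is wide, almost $0.06$ for $n=1/2$, and the Cosmic Microwave Background (CMB) data exclude low reheating temperatures. Vacuum fluctuations, however, round off the minimum. For $1/4<n\le1$ we derive a non-perturbative upper bound on the resulting inflaton mass and express it through the CMB observables. It gives a lower bound on the number of e-folds, valid for arbitrary rates of inflaton decay and fragmentation into products with non-negative pressure. For $n=1/2$ and $3/4$, with the tensor-to-scalar ratio between $10^{-3}$ and $10^{-2}$, the range of $n_s$ shrinks to about $0.009$. In particular, $0.967\lesssim n_s\lesssim0.976$ for $n=1/2$. The lower limits on the reheating temperature previously obtained in these two models are removed.
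\end{abstract}

\section{Introduction}

Inflation explains the origin of the perturbations seen in the CMB, but the inflaton potential alone does not fix their spectrum. One must also know how much the universe expanded during reheating, when the inflaton energy was converted into a hot plasma. That period ends at the reheating temperature $T_{\rm re}$, which may lie anywhere between about $10$\,MeV, as required by nucleosynthesis, and a few times $10^{15}$\,GeV. For a given tensor-to-scalar ratio $r$, a model therefore predicts an interval of the spectral index $n_s$ \cite{LL,MR}. The narrower the interval, the sharper the test.

The measurements are now precise enough for this to matter. Planck, SPT, ACT and BICEP/Keck together give $n_s=0.9682\pm0.0032$ and $r<0.034$. With the DESI data added, the result is $n_s=0.9728\pm0.0029$ \cite{Balkenhol}. The higher value has drawn attention to the polynomial $\alpha$-attractors, or P-models \cite{KL22,KL26}, especially to those with a small exponent $n$, which reach the largest $n_s$.

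In a recent paper \cite{MOP}, Marciniak, Olechowski and Pokorski applied the method of ref.~\cite{Ghoshal} to P-models with $n=1/2,\,3/4,\,1,\,2,\,3,\,5$, including fragmentation of the inflaton condensate. For $n\ge1$ their intervals of $n_s$ are at most about $0.009$ wide. For $n<1$ the equation of state parameter in their analysis returns after fragmentation to the negative value $w_0=(n-1)/(n+1)$, and stays there until the inflaton decays. The width is then about $0.017$ for $n=3/4$ and almost $0.06$ for $n=1/2$, where $n_s$ can be as low as $0.915$. From the data they infer $T_{\rm re}\gtrsim60$\,MeV and $T_{\rm re}\gtrsim1.2\cdot10^5$\,GeV, respectively. The later analysis \cite{Atwal} treats $n=1$ and $n=2$.

It is known that a quadratic core of the potential eventually changes the equation of state to $w=0$, both for $n<1$ \cite{DM} and for $n>1$ \cite{Clery,Iacconi}. Variants of the P-models with a regular minimum have also been constructed \cite{KL22,KL26}. In those works the core is an input. Quantum corrections to fractional power potentials were discussed in ref.~\cite{Curtright}, and an amplitude dependent mass in the classical $|\phi|$ theory in ref.~\cite{Streibel}.

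In the present paper we show that for $n<1$ the P-model generates such a core by itself, and that its curvature has an upper bound fixed by the CMB observables. We then show that this bound limits the effect of the whole reheating period on $n_s$. The interval of ref.~\cite{MOP} is reduced by a factor of more than six for $n=1/2$ and of almost two for $n=3/4$. The derivation is analytical and covers all $1/4<n\le1$.

\section{The approach of refs.~\cite{MOP,Ghoshal} in a compact form}

The P-model potential is
\begin{equation}
V(\phi)=\Lambda^4\frac{|\phi|^{2n}}{|\phi|^{2n}+\mu^{2n}}\,,\qquad \mu=\sqrt{\frac{3\alpha}{2}}\,\Mp\,.
\label{V}
\end{equation}
Near the minimum $V\approx\lambda|\phi|^{2n}$, with $\lambda=\Lambda^4/\mu^{2n}$. It is convenient to use the variable $z=1-V/\Lambda^4$, in terms of which
\begin{equation}
V=\lambda\phi^{2n}z\,,\qquad \frac{V'}{V}=\frac{2nz}{\phi}\,,\qquad \frac{V''}{V}=\frac{2nz(4nz-2n-1)}{\phi^2}\,.
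\end{equation}
From now on $z$ denotes the value at the horizon exit of the pivot mode, $k/a_0=0.05\,{\rm Mpc}^{-1}$. The slow-roll relations $n_s=1-6\epsilon+2\eta$, $r=16\epsilon$ and $A_s=V/(24\pi^2\epsilon\Mp^4)$ give
\begin{equation}
1-n_s=\frac{r}{8n}\left(\frac{2n+1}{z}-n\right),
\label{ns}
\end{equation}
\begin{equation}
\phi_k=nz\sqrt{\frac{32}{r}}\,\Mp\,,\quad
H_k^2=\frac{\pi^2}{2}rA_s\Mp^2\,,\quad
\Lambda^4=\frac{3H_k^2\Mp^2}{1-z}\,,\quad
\lambda=\frac{3H_k^2\Mp^2}{z\,\phi_k^{2n}}\,.
\label{par}
\end{equation}
Thus the observables determine all parameters of the potential,\footnote{In the notation of ref.~\cite{MOP}, $1-z=(\xi-1)/(2n+\xi)$. This factor appears inverted in eq.~(13) of that paper.} and at fixed $r$ the index $n_s$ grows with $z$.

We end slow roll at $\epsilon=1$ and take $\rho_{\rm end}=V(\phi_{\rm end})$. With $z_e$ denoting the value of $z$ at that point,
\begin{equation}
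\phi_{\rm end}=\sqrt2\,nz_e\Mp\,,\qquad \rho_{\rm end}=\Lambda^4(1-z_e)\,,\qquad
\frac{1-z_e}{z_e^{2n+1}}=\left(\frac{r}{16}\right)^{n}\frac{1-z}{z^{2n+1}}\,.
\label{end}
\end{equation}
Integrating $V/V'$ one finds the number of e-folds,
\begin{equation}
N_k=F(z)-\frac{nz_e(1+nz_e)}{2(n+1)}\,,\qquad F(z)=\frac{8nz(1+nz)}{(n+1)\,r}\,.
\label{Nsr}
\end{equation}

A second expression for $N_k$ follows from the later history of the universe. At the end of reheating $\rho_{\rm re}=\pi^2g_*T_{\rm re}^4/30$. Entropy is conserved afterwards, so $g_*T_{\rm re}^3a_{\rm re}^3=\frac{43}{11}T_0^3a_0^3$, where we put $g_{s*}=g_*$. Since $e^{N_k}=a_{\rm end}H_k/k$, we get the consistency condition
\begin{equation}
N_k=\ln\frac{a_0T_0}{k}+\frac13\ln\left[\frac{43\pi^2}{330}\,H_k^3\,T_{\rm re}\,\frac{a_{\rm end}^3}{\rho_{\rm re}a_{\rm re}^3}\right],
\qquad \ln\frac{a_0T_0}{k}=61.86\,.
\label{cons}
\end{equation}
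At a given $T_{\rm re}$, reheating enters only through the comoving energy $\rho_{\rm re}a_{\rm re}^3$. An upper bound on this energy is a lower bound on $N_k$, and hence on $n_s$.\footnote{In ref.~\cite{MOP} entropy is conserved from the moment when the inflaton and radiation densities cross. Only the radiation part of the energy then enters eq.~\eqref{cons}, so our lower bound holds also with that convention.} We use $A_s=2.1\cdot10^{-9}$ and $\Mp=2.435\cdot10^{18}$\,GeV.

\section{Results}

We begin with the reason why the classical description of reheating fails for $n<1$. A condensate with $w=w_0<0$ \cite{Turner} has $\rho a^3\propto\rho^{-(1-n)/2n}$, which grows without limit. Its oscillation frequency $\omega$ grows in the same way. For $n=1/2$ the motion is piecewise uniformly accelerated, and
\begin{equation}
\omega=\frac{\pi\lambda}{2\sqrt{2\rho}}\,.
\end{equation}
For a typical value $\lambda=5\cdot10^{-10}\Mp^3$, the frequency reaches $\Mp$ at a density corresponding to $T_{\rm re}\approx2\cdot10^{13}$\,GeV. At $T_{\rm re}=10^5$\,GeV it would exceed $10^{16}\Mp$.

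In subsection \ref{sec:mass} we show that the growth of $\omega$ stops far below $\Mp$. Subsections \ref{sec:reh} and \ref{sec:frag} turn this into a bound on the comoving energy, and subsection \ref{sec:cmb} gives the CMB predictions. As in ref.~\cite{MOP}, the couplings of the inflaton to other fields are taken to matter only for its decay.

\subsection{\boldmath Inflaton mass in P-models with $n<1$}
\label{sec:mass}

We treat \eqref{V} as the Lagrangian potential of a theory with an ultraviolet cutoff. It cannot be expanded around $\phi=0$, so we use a non-perturbative regulator: a periodic cubic lattice of arbitrary finite size, with physical spacing $b$. The relevant fluctuations have momenta much larger than $H$, and we may work in flat space. The Hamiltonian is
\begin{equation}
{\cal H}=\sum_x\frac{\Pi_x^2}{2b^3}+W\,,\qquad
W=b^3\sum_x\left[\sum_{i=1}^3\frac{(\phi_{x+\hat\imath}-\phi_x)^2}{2b^2}+V(\phi_x)\right],
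\end{equation}
with $\Pi_x=-i\partial/\partial\phi_x$. Its ground state $\psi$ is positive and unique, hence even in $\phi$ and translation invariant.\footnote{It exists although $V$ is bounded. Put the non-zero modes in their free ground state. The zero mode then sees a one-dimensional attractive well, which always binds, and this gives a state below the continuum.} Let $f(\chi)$ be the probability density of the field at one site in that state.

A homogeneous condensate is the ground state displaced by a constant $\phi$. The displacement changes neither the kinetic nor the gradient energy. Its energy density above the vacuum is therefore exactly
\begin{equation}
U(\phi)=\int\left[V(\phi+\chi)-V(\chi)\right]f(\chi)\,\d\chi\,.
\label{U}
\end{equation}
This is the smoothing familiar from the Gaussian effective potential \cite{Stevenson}, with the true ground state in place of a trial one. We define
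\begin{equation}
m^2=U''(0)=\langle V''\rangle=-\int V'f'\,\d\chi\,.
\label{mdef}
\end{equation}
The last form is well defined for $n>1/4$, when $V'$ is square integrable.

We will show that for $1/4<n\le1$ {\em the potential $U$ is an increasing, concave function of $\phi^2$, and for every cutoff $1/b\ge m_q$}
\begin{equation}
m\le m_q\,(b\,m_q)^{1-n}\le m_q\,,\qquad
m_q\equiv\left[2nC_n(2\sqrt7)^{1-n}\lambda\right]^{\frac{1}{4-2n}}.
\label{mq}
\end{equation}
Here $C_n=1$ for $n\ge1/2$ and $C_n=(4n-1)^{-1/2}$ for $n<1/2$. The derivation has four steps and uses no expansion in $\lambda$.

First, the shape of $U$. A non-negative function $h(s)$ with a completely monotone derivative is called a Bernstein function. We need three standard properties \cite{SSV}. A composition of Bernstein functions is a Bernstein function. If $h$ is bounded and $h(0)=0$, it is a superposition of the functions $1-e^{-\tau s}$ with positive weights. For $t>0$, $e^{-th(s)}$ is a superposition of the functions $e^{-\tau s}$, $\tau\ge0$, with positive weights. Since $s^n$ and $s/(1+s)$ are Bernstein functions, so is $V$ as a function of $s=\phi^2$.

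Up to normalization, $\psi$ is the limit for $\beta\to\infty$ of $e^{-\beta{\cal H}}$ acting on a centered Gaussian. In the Trotter formula the free factors map centered Gaussians to centered Gaussians. By the third property, the factors $e^{-tV(\phi_x)}$ map them to positive superpositions of such Gaussians. Hence $\psi^2$ and its marginal $f$ are limits of positive superpositions of centered Gaussians.\footnote{Representations of this type are used for lattice fields in statistical mechanics, see e.g.~\cite{BS}.} For a Gaussian of variance $\sigma^2$ the operation \eqref{U} acts as
\begin{equation}
1-e^{-\tau\phi^2}\;\longrightarrow\;\frac{1-\exp\left[-\tau\phi^2/(1+2\tau\sigma^2)\right]}{\sqrt{1+2\tau\sigma^2}}\,.
\end{equation}
The result is increasing and concave in $\phi^2$. Positive superpositions and limits preserve both properties, so $U$ has them too.

Second, we use the moment sum rules known from many-body theory \cite{BLM}. Let $q=b^{3/2}\sum_xe_x\phi_x$ with $\sum_xe_x^2=1$, and let $\Pi_q$ be its conjugate momentum. For the excited states $|j\rangle$, with excitation energies $E_j$, define $c_j=2E_j|\langle j|q|\psi\rangle|^2\ge0$. The relations $[{\cal H},q]=-i\Pi_q$ and $[\Pi_q,[{\cal H},\Pi_q]]=\partial_q^2W$ give
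\begin{equation}
\sum_jc_j=1\,,\qquad\sum_jc_jE_j=2\langle\Pi_q^2\rangle\,,\qquad\sum_jc_jE_j^2=\langle\partial_q^2W\rangle\,,
\label{sum}
\end{equation}
where the sums include the continuum. For the homogeneous mode the last sum equals $m^2$. Thus $m$ is the exact root mean square frequency of that mode, and the lightest state created by it is not heavier than $m$. For a single site the last sum equals $6/b^2+m^2$, and the Schwarz inequality gives
\begin{equation}
P^2\equiv\langle\Pi_x^2\rangle\le\frac{b^2}{2}\sqrt{6+b^2m^2}\,.
\label{P}
\end{equation}

Third, $P$ limits how strongly $f$ can concentrate at the minimum. We have $f'=2\int\psi\,\partial\psi/\partial\phi_x$, integrated over the fields at all other sites. The Schwarz inequality, used as in ref.~\cite{HO}, yields
\begin{equation}
\int\frac{f'^2}{f}\,\d\chi\le4P^2\,,\qquad
\max f\le\frac12\int|f'|\,\d\chi\le\frac12\left(\int\frac{f'^2}{f}\,\d\chi\right)^{1/2}\le P\,.
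\label{fisher}
\end{equation}
Among normalized densities with $f\le P$, the average of a non-increasing function of $|\chi|$ is largest when $f=P$ on the interval $|\chi|<1/(2P)$.

For $1/2\le n\le1$ we have $V''\le\lambda(|\chi|^{2n})''$, because $s/(1+s)$ is concave with slope at most one. The right-hand side is non-negative and non-increasing in $|\chi|$; for $n=1/2$ it is $2\lambda\delta(\chi)$. Therefore
\begin{equation}
m^2\le P\int_{-1/2P}^{1/2P}\lambda(|\chi|^{2n})''\,\d\chi=2n\lambda(2P)^{2-2n}\,.
\label{b1}
\end{equation}
For $1/4<n<1/2$ we use instead $|V'|\le2n\lambda|\chi|^{2n-1}$, which gives in the same way $\langle V'^2\rangle\le4n^2\lambda^2(2P)^{2-4n}/(4n-1)$. Eqs.~\eqref{mdef} and \eqref{fisher} then lead to
\begin{equation}
m^2\le2P\,\langle V'^2\rangle^{1/2}\le\frac{2n\lambda(2P)^{2-2n}}{\sqrt{4n-1}}\,.
\label{b2}
\end{equation}

Fourth, we insert \eqref{P} into \eqref{b1} or \eqref{b2}:
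\begin{equation}
(bm)^2\le(b\,m_q)^{4-2n}\left(\frac{6+b^2m^2}{7}\right)^{\frac{1-n}{2}}.
\end{equation}
Let $b\,m_q\le1$. If $bm>1$, the right-hand side would be at most $(bm)^{1-n}<(bm)^2$, a contradiction. So $bm\le1$, the last factor is at most one, and \eqref{mq} follows.

A cutoff below $m_q$ offers no way around the bound. Either $m\le1/b<m_q$, or the inflaton is heavier than the cutoff and the theory does not describe its oscillations. The numerical constant in $m_q$ depends on the regulator, but only $\frac13\ln m$ will enter $N_k$.

The bound loses little. For $n=1$ it gives the classical mass $\sqrt{2\lambda}$. For $1/b\gg m_q$ the theory is weakly coupled, and $f$ is close to the free Gaussian of width $\sigma\approx0.5/b$. For $n=1/2$ and $\sigma\ll\mu$ this gives $m^2\approx2\lambda f(0)\approx1.6\,\lambda b$, while \eqref{mq} reads $m^2\le2.3\,\lambda b$.

\subsection{\boldmath Reheating in P-models with $n<1$}
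\label{sec:reh}

We describe reheating by equations averaged over oscillations, with the following assumptions.
\begin{itemize}
\item[(i)] The condensate oscillates in the potential $U$. The vacuum fluctuations are small compared to $\mu$ and $\phi_{\rm end}$, so that $U\approx V$ during inflation.
\item[(ii)] The rest of the energy has an equation of state parameter between $0$ and $1/3$. It may consist of radiation, inflaton particles of any momenta, or localized lumps such as oscillons \cite{LA}.
\end{itemize}
The energy exchange between these components is arbitrary in rate and direction. The mixture of condensate, relativistic inflatons and radiation considered in ref.~\cite{MOP} is a special case of (ii). For $1/b\gg m_q$, assumption (i) is the leading order in the small self-coupling $|U''''(0)|\sim(bm)^2$. For $1/b\sim m_q$ it is a mean field approximation.

Following the usual treatment of anharmonic oscillations \cite{Turner,MRZ}, we introduce the action density of a condensate with energy density $\rho$. It plays the role of the number density of quanta and determines the frequency $\omega$ and the pressure $p_c$:
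\begin{equation}
\nu(\rho)=\frac{1}{2\pi}\oint\sqrt{2(\rho-U)}\,\d\phi\,,\qquad
\frac{\d\nu}{\d\rho}=\frac1\omega\,,\qquad
p_c(\rho)=\langle\dot\phi^2\rangle-\rho=\omega\nu-\rho\,.
\label{nu}
\end{equation}
With $U=u(\phi^2)$, the period at amplitude $\Phi$ is
\begin{equation}
\frac{2\pi}{\omega}=4\int_0^1\d v\left[2\int_{v^2}^1u'(\Phi^2s)\,\d s\right]^{-1/2}.
\end{equation}
We have shown that $u'$ is non-increasing, with $u'(0)=m^2/2$. Hence $\omega$ is a non-increasing function of $\rho$, and $\omega\le m$. Eq.~\eqref{nu} then implies
\begin{equation}
\rho\le m\,\nu(\rho)\,,\qquad\frac{\d p_c}{\d\rho}=\nu\frac{\d\omega}{\d\rho}\le0\,,\qquad p_c\le0\,.
\label{mono}
\end{equation}

Let now $\rho$ and $p$ be the {\em total} energy density and pressure, and let $\rho_c\le\rho$ be the part carried by the condensate. By (ii) and \eqref{mono},
\begin{equation}
\rho/3\;\ge\;p\;\ge\;p_c(\rho_c)\;\ge\;p_c(\rho)\,.
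\label{press}
\end{equation}
We evaluate the function $\nu$ at the total density. The continuity equation, $\d\rho/\d\ln a=-3(\rho+p)$, contains no decay or fragmentation rates, and it gives
\begin{equation}
\frac{\d}{\d\ln a}\left[a^3\nu(\rho)\right]=-\frac{3a^3}{\omega(\rho)}\left[p-p_c(\rho)\right]\le0\,.
\end{equation}
Together with the first inequality in \eqref{mono}, this shows that throughout reheating
\begin{equation}
\rho\,a^3\le m\,\nu(\rho_{\rm end})\,a_{\rm end}^3\,.
\label{energy}
\end{equation}
In words, negative pressure increases the energy per quantum, but it cannot raise it above $m$. We have not approximated the potential by a monomial. The argument also covers $n<1/2$, where the expansion still accelerates during the first oscillations \cite{DM}.

It remains to bound the initial action. By concavity, $U\ge\rho_{\rm end}\phi^2/\phi_{\rm end}^2$ for $|\phi|\le\phi_{\rm end}$. The orbit in phase space thus lies inside an ellipse with semi-axes $\phi_{\rm end}$ and $\sqrt{2\rho_{\rm end}}$. Using \eqref{end}, \eqref{par} and $z_e\sqrt{1-z_e}\le2/(3\sqrt3)$, we obtain
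\begin{equation}
\nu(\rho_{\rm end})\le\phi_{\rm end}\sqrt{\frac{\rho_{\rm end}}{2}}
=n\Mp\Lambda^2z_e\sqrt{1-z_e}\le\frac{2n\,\Mp^2H_k}{3\sqrt{1-z}}\,.
\label{nuend}
\end{equation}
For example, for $n=1/2$ and $r=10^{-2}$ the comoving energy can grow by a factor of about $30$ at most. With $w=-1/3$ continued down to $10$\,MeV it would grow by more than $10^{35}$.

\subsection{Fully fragmented inflaton field}
\label{sec:frag}

A condensate with negative pressure is unstable \cite{JK}. Its fragments may for some time form an inhomogeneous field whose pressure is still negative, a state not covered by (ii). We now show that a bound of the form \eqref{energy} holds for such a field too, under a condition on its fourth moment. In this subsection we work at weak coupling and, as in ref.~\cite{MOP}, use the monomial approximation after inflation.

With $Z$ a standard normal variable and $c>0$ a constant, eq.~\eqref{U} becomes
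\begin{equation}
U=\lambda\left\langle|\phi+\sigma Z|^{2n}-|\sigma Z|^{2n}\right\rangle
=c\int_0^\infty(1-\cos t\phi)\,e^{-\sigma^2t^2/2}\,\frac{\d t}{t^{1+2n}}\,.
\label{UG}
\end{equation}
The function $\langle|\phi+\sigma Z|^{2n}\rangle$ is homogeneous of degree $2n$ in $(\phi,\sigma)$, and $\partial_\sigma$ acts on it as $\sigma\partial_\phi^2$. Hence
\begin{equation}
\phi U'-2nU=\sigma^2(m^2-U'')\,,\qquad m^2=2nB_n\lambda\sigma^{2n-2}\,,\qquad B_n=\frac{2^n\Gamma(n+\frac12)}{\sqrt\pi}\,.
\label{ode}
\end{equation}
Differentiating twice gives $U''''(0)=-2(1-n)m^2/\sigma^2$. The integral in \eqref{UG} shows that $U''\le m^2$. We also have $1-\cos y-\frac y2\sin y\le y^4/24$, as is seen by comparing second derivatives. Applying these facts to \eqref{ode} and \eqref{UG}, we get
\begin{equation}
\phi U'\ge2nU\,,\qquad U-\tfrac12\phi U'\le\frac{(1-n)m^2}{12\sigma^2}\,\phi^4\,.
\label{two}
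\end{equation}

For a virialized field with gradient energy density $G$ one has \cite{LA}
\begin{equation}
\rho_\phi=2G+\left\langle U+\tfrac12\phi U'\right\rangle,\qquad
p_\phi=\tfrac23G-\left\langle U-\tfrac12\phi U'\right\rangle,
\label{vir}
\end{equation}
where the brackets now denote averages over space and time. We allow for further components of type (ii), which include any isolated lumps. The first inequality in \eqref{two} gives $w=p/\rho\ge w_0$ for every configuration. To use the second one, assume that for some constant $\kappa$
\begin{equation}
\langle\phi^4\rangle\le\kappa\,\frac{\rho^2}{m^4}\qquad\text{whenever}\qquad\rho\le\rho_1\equiv\frac{12m^2\sigma^2}{(n+1)\kappa}\,.
\label{kappa}
\end{equation}
For a Gaussian field of free waves this holds with $\kappa=3$. Below $\rho_1$ we then have $w\ge w_0\,\rho/\rho_1$.

We integrate $\d\ln(\rho a^3)/\d\ln\rho=w/(1+w)$ downwards from $\rho_{\rm end}>\rho_1$. Above $\rho_1$ the comoving energy grows at most by the factor $(\rho_{\rm end}/\rho_1)^{(1-n)/2n}$, and below $\rho_1$ at most by $1/(1+w_0)$. Eliminating $\sigma$ with \eqref{ode} and using $\rho_{\rm end}\le\lambda\phi_{\rm end}^{2n}$, we find
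\begin{equation}
\rho\,a^3\le Km\,\phi_{\rm end}\sqrt{\frac{\rho_{\rm end}}{2}}\;a_{\rm end}^3\,,\qquad
K=\frac{n+1}{2n\sqrt{nB_n}}\left[\frac{(n+1)\kappa}{24nB_n}\right]^{\frac{1-n}{2n}}.
\label{K}
\end{equation}
This is the bound \eqref{energy}--\eqref{nuend} with $m$ replaced by $Km$. For $n=1/2$ one has $K=0.94\,\kappa^{1/2}$, and for $n=3/4$ one has $K=1.01\,\kappa^{1/6}$. Even $\kappa=100$ lowers the bound on $N_k$ by only $0.75$ and $0.26$, respectively.

There is no conflict with the simulations of ref.~\cite{MOP}, in which $w$ returns to $w_0$. They evolve the classical potential on a comoving grid, which does not contain the vacuum modes with momenta of order $m_q$ and above. Moreover, on a grid with largest comoving momentum $k_{\rm max}$ one has $G\le k_{\rm max}^2\langle\phi^2\rangle/(2a^2)$, while $V\ge{\rm const}\cdot\phi^2$ for a bounded field. So $G/\langle V\rangle\to0$, and eq.~\eqref{vir} with a monomial potential gives $w\to w_0$ whether or not a condensate has survived.

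\subsection{\boldmath CMB predictions of P-models with $n<1$}
\label{sec:cmb}

Substituting \eqref{energy} and \eqref{nuend} into the consistency condition \eqref{cons}, we obtain our main result:
\begin{equation}
N_k\;\ge\;55.95+\frac13\ln\left(\frac{r\sqrt{1-z}}{n}\,\frac{T_{\rm re}}{m}\right),\qquad m\le m_q\,.
\label{main}
\end{equation}
The constant is $61.86+\frac13\ln(43\pi^4A_s/440)$. By eqs.~\eqref{ns}, \eqref{par} and \eqref{mq}, both $z$ and $m_q$ are explicit functions of the observables. The coefficient of $\ln T_{\rm re}$ is $1/3$ for every $n$, whereas a constant $w=-1/3$ would give $1$.

The opposite limit is the familiar one of instant reheating \cite{LL}. By \eqref{press}, $\rho a^4$ does not decrease, and eq.~\eqref{cons} gives
\begin{equation}
N_k\le56.78+\frac14\ln\frac{r(1-z)}{1-z_e}-\frac1{12}\ln\frac{g_*}{106.75}\,.
\label{upper}
\end{equation}
Together with \eqref{end} and \eqref{Nsr} it fixes the largest value, $z_{\rm max}$. We take $g_*=106.75$ here; using $10.75$ raises $n_s$ by about $10^{-4}$.

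For the lower edge we use $F(z)\ge N_k$ and put $m=m_q$ and $T_{\rm re}=10$\,MeV in \eqref{main}. At fixed $r$ we have $m_q\propto z^{-(2n+1)/(4-2n)}$, so the derivative of the right-hand side with respect to $\ln z$ is at most $1/2$. The corresponding derivative of $F$ is at least $F$, which is large in slow roll. The inequality therefore amounts to $z\ge z_{\rm min}$, where $z_{\rm min}$ makes the two sides equal.

As an example, take $n=1/2$ and $r=10^{-2}$. For $z=0.1443$ we get $\phi_k=4.08\,\Mp$, $\lambda=5.3\cdot10^{-10}\Mp^3$ and $m_q=1.07\cdot10^{-3}\Mp$. Both sides are then equal to $41.3$, and eq.~\eqref{ns} gives $n_s\ge0.9666$. The other entries of Table~\ref{tab} follow from the same formulae.

\begin{table}[tb]
\centering\small
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{cc|cccc|cc|cc}
\hline
$n$&$r$&$z_{\rm min}$&$z_{\rm max}$&$m_q$ [GeV]&$N_k^{\rm min}$&$n_s^{\rm min}$&$n_s^{\rm max}$&$\tilde n_s^{\rm min}$&$T_D$ [GeV]\\
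\hline
$1/3$&$10^{-2}$&0.1930&0.2576&$6.3\cdot10^{15}$&41.1&0.9689&0.9770&0.9673&any\\
$1/2$&$10^{-2}$&0.1443&0.1918&$2.6\cdot10^{15}$&41.3&0.9666&0.9752&0.9647&0.05\\
$1/2$&$10^{-3}$&0.01503&0.02047&$3.7\cdot10^{15}$&40.4&0.9669&0.9757&0.9650&0.02\\
$3/4$&$10^{-2}$&0.1121&0.1477&$5.0\cdot10^{14}$&41.7&0.9641&0.9730&0.9616&$9\cdot10^2$\\
$3/4$&$10^{-3}$&0.01177&0.01591&$9.5\cdot10^{14}$&40.7&0.9647&0.9739&0.9623&45\\
$1$&$10^{-2}$&0.0968&0.1254&$3.6\cdot10^{13}$&42.5&0.9625&0.9713&--&$8\cdot10^5$\\
$1$&$10^{-3}$&0.01023&0.01362&$1.0\cdot10^{14}$&41.4&0.9635&0.9726&--&$5\cdot10^3$\\
\hline
\end{tabular}
\caption{Bounds on $n_s$ for $T_{\rm re}\ge10$\,MeV, from eqs.~\eqref{main} and \eqref{upper}. The mass $m_q$ is evaluated at $z_{\rm min}$. The column $\tilde n_s^{\rm min}$ uses only $m\le\Mp$. For $T_{\rm re}\ge T_D$, eq.~\eqref{main} guarantees $n_s\ge0.9670$, the lower $2\sigma$ limit of the CMB+DESI result \cite{Balkenhol}.}
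\label{tab}
\end{table}

The numbers are of leading order in slow roll. Higher orders and the treatment of the first oscillation change $N_k$ by an amount of order one. This corresponds to about $10^{-3}$ in $n_s$, and to one or two orders of magnitude in $T_D$. Assumption (i) needs $\mu\gg m_q$, and $\mu>10\,m_q$ in all rows. For $n=1/2$ the two scales meet at $r\approx2\cdot10^{-4}$, so the results should not be extrapolated that far.

Where the classical treatment applies, the table agrees with ref.~\cite{MOP}. For $n=1$ we recover the width $0.009$. At $r=10^{-3}$ we recover the maximal values $n_s\approx0.973$, $0.974$ and $0.976$ for $n=1$, $3/4$ and $1/2$.

The lower edges for $n<1$ are very different. For $n=1/2$ the smallest $n_s$ moves from $0.915$ to $0.967$, and the width falls from almost $0.06$ to $0.009$. For $n=3/4$ the width falls from $0.017$ to $0.009$. The ordering is also reversed: lowering $n$ now raises the lower edge, so the whole interval moves towards larger $n_s$ at almost constant width.

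This changes the comparison with the data. The temperature limits of ref.~\cite{MOP} arise because the data used there require $N_k\gtrsim34$ for $n=1/2$ and $N_k\gtrsim36$ for $n=3/4$. We find $N_k>40$ already at $10$\,MeV, so those limits are removed. All lower edges with $n<1$ in the table are within $1.3\sigma$ of the present CMB-only value. For $n=1/2$ even the CMB+DESI value is matched at about $2\sigma$ for the lowest temperatures, whereas a constant $w=-1/3$ would require $T_{\rm re}\gtrsim10^9$\,GeV. On the other hand, a measurement of $n_s$ significantly below $0.966$ would now exclude $n=1/2$ in this range of $r$, whatever the reheating temperature.

One may prefer to regard \eqref{V} as an effective potential which already contains the quantum corrections, so that \eqref{mq} does not apply. The frequency must still stay below $\Mp$. Subsection \ref{sec:reh} holds for any rounding of the minimum which is concave in $\phi^2$, and we may then put $m=\Mp$ in \eqref{main}. This gives the column $\tilde n_s^{\rm min}$. The widths stay below $0.012$ and $N_k\gtrsim38$, so the two temperature limits are removed also under this much weaker assumption.

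\section{Conclusions}

We have reconsidered the CMB predictions of the $\alpha$-attractor P-models with $1/4<n<1$. Vacuum fluctuations replace their singular minimum by a quadratic one, with a mass bounded by eq.~\eqref{mq}. That bound is exact in the regularized theory. For a condensate exchanging energy in any way with components of non-negative pressure, it leads to the lower bound \eqref{main} on the number of e-folds. For a fully fragmented field we obtained the same bound, up to the factor $K$, at weak coupling and under the condition \eqref{kappa}, which we have not derived from the field equations.

For $n=1/2$ and $n=3/4$, with $r$ between $10^{-3}$ and $10^{-2}$, the allowed interval of $n_s$ is about $0.009$ wide. These models are therefore as predictive as the one with $n=1$, and the limits $T_{\rm re}\gtrsim1.2\cdot10^5$\,GeV and $T_{\rm re}\gtrsim60$\,MeV no longer apply. The position of $n_s$ inside the interval at a given $T_{\rm re}$ depends on the cutoff and on the details of fragmentation, and is not determined here. The results of ref.~\cite{MOP} for $n\ge1$ are unchanged by our analysis. If the larger $n_s$ indicated by CMB+DESI is confirmed, the models with $n\lesssim1/2$ can accommodate it over essentially the whole allowed range of reheating temperatures.

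\begin{thebibliography}{99}
\bibitem{LL} A.~R.~Liddle and S.~M.~Leach, Phys.\ Rev.\ D {\bf 68} (2003) 103503.
\bibitem{MR} J.~Martin and C.~Ringeval, Phys.\ Rev.\ D {\bf 82} (2010) 023511.
\bibitem{Balkenhol} L.~Balkenhol et al., {\it Inflation at the end of 2025: constraints on $r$ and $n_s$ using the latest CMB and BAO data}, arXiv:2512.10613.
\bibitem{KL22} R.~Kallosh and A.~Linde, {\it Polynomial $\alpha$-attractors}, JCAP {\bf 04} (2022) 017, arXiv:2202.06492.
\bibitem{KL26} R.~Kallosh and A.~Linde, {\it New exponential and polynomial $\xi$-attractors}, arXiv:2605.04415.
\bibitem{MOP} M.~Marciniak, M.~Olechowski and S.~Pokorski, {\it Testing $\alpha$-attractor P-model of inflation by Cosmic Microwave Background radiation}, arXiv:2604.17430.
\bibitem{Ghoshal} A.~Ghoshal et al.\ (2025), ref.~[44] of \cite{MOP}; the method is summarized in section 2 of \cite{MOP}.
\bibitem{Atwal} A.~Atwal and A.~Samanta, {\it Analyzing $\mu$ parameter range and the duration of reheating in the polynomial $\alpha$-attractor models using CMB observations}, arXiv:2609.30390.
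\bibitem{DM} T.~Damour and V.~F.~Mukhanov, {\it Inflation without slow roll}, Phys.\ Rev.\ Lett.\ {\bf 80} (1998) 3440, arXiv:gr-qc/9712061.
\bibitem{Clery} S.~Cl\'ery, M.~A.~G.~Garcia, Y.~Mambrini and K.~A.~Olive, {\it Bare mass effects on the reheating process after inflation}, Phys.\ Rev.\ D {\bf 109} (2024) 103540.
\bibitem{Iacconi} L.~Iacconi, {\it Beyond monomial $\alpha$-attractors}, arXiv:2607.28502.
\bibitem{Curtright} T.~Curtright and G.~Hoq, {\it Analytic scalar field theory}, arXiv:2509.00686.
\bibitem{Streibel} J.~S.~Streibel and P.~Klimas, {\it Signum-Gordon spectral mass from nonlinear Fourier mode mixing}, arXiv:2602.16971.
\bibitem{Turner} M.~S.~Turner, Phys.\ Rev.\ D {\bf 28} (1983) 1243.
\bibitem{Stevenson} P.~M.~Stevenson, Phys.\ Rev.\ D {\bf 30} (1984) 1712; Phys.\ Rev.\ D {\bf 32} (1985) 1389.
\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek, {\it Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter (2012), chapters 1 and 3.
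\bibitem{BS} M.~Biskup and H.~Spohn, Ann.\ Probab.\ {\bf 39} (2011) 224.
\bibitem{BLM} O.~Bohigas, A.~M.~Lane and J.~Martorell, Phys.\ Rep.\ {\bf 51} (1979) 267.
\bibitem{HO} M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof, Phys.\ Rev.\ A {\bf 16} (1977) 1782.
\bibitem{LA} K.~D.~Lozanov and M.~A.~Amin, Phys.\ Rev.\ Lett.\ {\bf 119} (2017) 061301, arXiv:1608.01213; Phys.\ Rev.\ D {\bf 97} (2018) 023533, arXiv:1710.06851.
\bibitem{MRZ} E.~Mass\'o, F.~Rota and G.~Zsembinszki, Phys.\ Rev.\ D {\bf 72} (2005) 084007.
\bibitem{JK} M.~C.~Johnson and M.~Kamionkowski, Phys.\ Rev.\ D {\bf 78} (2008) 063010.
\end{thebibliography}

\end{document}
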